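\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}

\newtheorem{theo}{Proposition}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{innerthm}{Proposition}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{note}[theo]{Note}
\newtheorem{example}[theo]{Example}
\newtheorem{question}[theo]{Question}

\newcommand{\C}{\mathcal{C}}
\newcommand{\ZC}{\mathcal{Z}(\mathcal{C})}
\newcommand{\Irr}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\FS}{\mathrm{FSexp}}

\title{\Large Dimension fields and the optimal form of Vafa's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

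\begin{document}
\maketitle

\begin{abstract}
\noindent We use ramification in the number field generated by the dimensions of a fusion category to bound the orders of twists. The Frobenius-Schur exponent of a spherical fusion category $\C$ is shown to divide $2\dim(\C)^2$. The factor $2$ is needed in general, but we remove it when $\C$ is modular or integral. All three bounds are optimal. The modular case closes a gap left by Etingof, and the integral case closes one left by Ng and Schauenburg. In particular, the exponent of a semisimple complex Hopf algebra divides the square of its dimension, improving the cubic bound of Etingof and Gelaki.
\end{abstract}

\section*{Introduction}

The exponent of a finite group divides its order. For a spherical fusion category $\C$ over $\mathbb{C}$, the order is replaced by the global dimension $\dim(\C)$. The exponent is replaced by the Frobenius-Schur exponent $\FS(\C)$, which is the order of the twist of the Drinfeld center \cite{NS07} and is finite by Vafa's theorem \cite{AM,Vafa}. The basic quantitative problem is to find the smallest power of $\dim(\C)$ which $\FS(\C)$ must divide in the ring of algebraic integers. Figure \ref{fig:bounds} lists the best general bounds known to us, and those proved here.

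Gannon and Schopieray \cite{GS} show that much of the structure of $\C$ is governed by the number field $\K$ generated by its dimensions. Among other things, they bound the orders of the normalized twists of a modular tensor category by the exponents of the Galois groups of such fields \cite[Section 3]{GS}. We measure the same fields by their ramification instead, and this leads to a dichotomy at each prime $p$ (Lemma \ref{main}). If $\K$ is highly ramified at $p$, then $\dim(\C)$ is highly divisible by $p$, because it is divisible by the different of $\K$. If not, a large group of Galois automorphisms fixes the unit object of the center. A block of the $S$-matrix then has an eigenvalue given by an explicit Kloosterman sum, and $\dim(\C)$ must clear its denominator. We apply this three times.

\paragraph{Application 1.} For an arbitrary spherical fusion category, applying \cite[Theorem 5.1]{Et} to the center shows that $\FS(\C)$ divides $\dim(\C)^5$.

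\begin{customthm}{\ref{spherical}}
If $\C$ is a spherical fusion category, then $\FS(\C)$ divides $2\dim(\C)^2$.
\end{customthm}

Neither the power nor the constant can be lowered (Example \ref{sharp}).

\paragraph{Application 2.} Etingof \cite[Theorem 5.1]{Et} proved that the order of the twist of a modular tensor category divides $\dim(\C)^{5/2}$. He also observed that no power below $2$ can work. We show that the correct power is $2$.

\begin{customthm}{\ref{modular}}
If $\C$ is a modular tensor category, then the order of its twist divides $\dim(\C)^2$.
\end{customthm}

\paragraph{Application 3.} Integral fusion categories are the representation categories of semisimple quasi-Hopf algebras. For these, Ng and Schauenburg \cite{NS07} proved that $\FS(\C)$ divides $\dim(\C)^4$. In the group-theoretical case they obtained the bound $\dim(\C)^2$ and showed that it is attained; see also Natale \cite{Nat}. We prove the latter bound in general.

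\begin{customthm}{\ref{integral}}
If $\C$ is an integral fusion category with its canonical spherical structure, then $\FS(\C)$ divides $\dim(\C)^2$.
\end{customthm}

It follows that $\exp(H)$ divides $\dim(H)^2$ for every semisimple complex Hopf algebra $H$. Etingof and Gelaki \cite{EG} proved in 1999 that $\exp(H)$ divides $\dim(H)^3$. Kashina's conjecture \cite{Kas} predicts that it divides $\dim(H)$, and Li \cite{Li} treats the group-theoretical case. We do not prove Kashina's conjecture.

\begin{figure}[H]
\[
\begin{array}{|l|c|c|c|}
\hline \text{Class} & \text{Earlier bound} & \text{This paper} & \text{Optimal?}\\\hline\hline
\text{spherical fusion categories} & D^5 & 2D^2 & \text{yes}\\\hline
\text{modular tensor categories} & D^{5/2} & D^2 & \text{yes}\\\hline
\text{semisimple quasi-Hopf algebras} & D^4 & D^2 & \text{yes}\\\hline
\text{semisimple Hopf algebras} & D^3 & D^2 & \text{conjecturally } D\\\hline
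\end{array}
\]
\caption{Multiples of the Frobenius-Schur exponent, where $D$ is the global dimension}
\label{fig:bounds}
\end{figure}

\section{Preliminary notions}

All categories are over $\mathbb{C}$, and \cite{EGNO} is our general reference.

\subsection{Spherical fusion categories and their centers}

Let $\C$ be a spherical fusion category and $\Irr(\C)$ its set of isomorphism classes of simple objects. Write $d_V$ for the dimension of $V$, and throughout put
\[
D:=\dim(\C)=\sum_{X\in\Irr(\C)}d_X^2,\qquad N:=\FS(\C),\qquad \K:=\Q(d_X:X\in\Irr(\C)).
\]
The numbers $d_X=d_{X^*}$ are nonzero algebraic integers, and $\K$ is abelian over $\Q$ \cite{ENO}.

The center $\ZC$ is modular of dimension $D^2$, and both of its Gauss sums equal $D$ \cite{Mu}. Its twist $\theta$ has order $N$ \cite[Theorem 5.5]{NS07}. The forgetful functor $F:\ZC\to\C$ has a two-sided adjoint $I$, and $Z\otimes I(W)\cong I(F(Z)\otimes W)$. For $V\in\C$ and $j\geq1$, \cite[Theorem 4.1]{NS07} states that
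\begin{equation}\label{indicator}
\sum_{Z\in\Irr(\ZC)}[I(V):Z]\,d_Z\,\theta_Z^j=D\,\nu_j(V).
\end{equation}
Here the Frobenius-Schur indicator $\nu_j(V)$ is the trace of an operator on $\mathrm{Hom}(\one,V^{\otimes j})$ whose $j$th power is the identity \cite[Theorem 5.1]{NSpiv}. Thus $\nu_j(V)\in\Z[\xi_j]$, where $\xi_j:=\exp(2\pi i/j)$.

\subsection{The modular group and the Galois action}\label{sec:galois}

Let $S$ be the unitary $S$-matrix of a modular tensor category. For each simple $X$, the map $Y\mapsto S_{Y,X}/S_{\one,X}$ is a character of the Grothendieck ring. Its values are algebraic integers, and they generate an abelian field $\LL_X$. Put $t_X:=\theta_X/\gamma$, where $\gamma$ is a cube root of the multiplicative central charge. The Galois symmetry of \cite[Theorem II]{DLN} implies, as in the proof of \cite[Proposition 3.1]{GS}, that
\begin{equation}\label{GS}
\sigma^2(t_X)=t_X\qquad\text{for all }\sigma\in\mathrm{Gal}(\overline{\Q}/\LL_X).
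\end{equation}

For the modular tensor category $\ZC$ we have $S_{\one,Z}=d_Z/D$. With $T:=\mathrm{diag}(\theta_Z)$, the assignment
\[
\mathfrak{s}=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\mapsto S,\qquad
\mathfrak{t}=\begin{pmatrix}1&1\\0&1\end{pmatrix}\mapsto T
\]
defines a linear representation $\rho$ of $SL_2(\Z/N\Z)$ over $\Q(\xi_N)$. This is the congruence theorem of Ng and Schauenburg \cite{NS10}. Moreover, if $\sigma_x$ is the automorphism $\xi_N\mapsto\xi_N^x$, then by \cite[Theorem II]{DLN},
\begin{equation}\label{torus}
\sigma_x(S)=S\,\rho\big(\mathrm{diag}(x,x^{-1})\big)^{-1}.
\end{equation}

\subsection{Ramification in abelian fields}

From now on $p$ is a prime and $v$ is a valuation of $\overline{\Q}$ with $v(p)=1$. An integer $n$ divides an algebraic integer $x$ if and only if $v(n)\leq v(x)$ for every $p$ and $v$.

Identify the inertia group at $p$ of the maximal abelian extension of $\Q$ with $\Gamma_0:=\Z_p^\times$, and put $\Gamma_j:=1+p^j\Z_p$ for $j\geq1$. For an abelian number field $\LL$, let $r(\LL)$ be the least $r$ such that $\Gamma_r$ fixes $\LL$. This is the exponent of $p$ in the conductor of $\LL$. When $p=2$ it is never $1$, since $\Gamma_0=\Gamma_1$. Let $\mathfrak{d}_\LL$ be the different of $\LL$. The next two lemmas are standard, and we include their short proofs.

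\begin{lem}\label{ram}
Let $\LL$ be an abelian number field and $r=r(\LL)$.
\begin{itemize}
\item[(a)] We have $v(\LL^\times)\subset\varphi(p^r)^{-1}\Z$, where $\varphi$ is Euler's function.
\item[(b)] We have $v(\mathfrak{d}_\LL)\geq r/2$. Also $v(\mathfrak{d}_\LL)\geq r-1$ if $p$ is odd, and $v(\mathfrak{d}_\LL)\geq r-3/2$ if $p=2$.
\item[(c)] If $p=2$ and $v(\mathfrak{d}_\LL)<2$, then $v(\LL^\times)\subset\frac12\Z$.
\end{itemize}
\end{lem}

\begin{proof}
Let $n_j$ be the order of the image of $\Gamma_j$ in $\mathrm{Gal}(\LL/\Q)$. The ramification index $n_0$ divides $\varphi(p^r)$, which gives (a). The proportion of characters of $\mathrm{Gal}(\LL/\Q)$ that are nontrivial on $\Gamma_j$ is $1-1/n_j$. Hence the conductor-discriminant formula \cite[Theorem 3.11]{Wa} reads
\[
v(\mathfrak{d}_\LL)=r-\sum_{j=0}^{r-1}\frac1{n_j}.
\]
Each $n_j$ in this sum is at least $2$, so $v(\mathfrak{d}_\LL)\geq r/2$. This implies the rest of (b) if $p$ is odd and $r\leq1$, or if $p=2$ and $r\leq3$.

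If $p$ is odd and $r\geq2$, then $n_j=p^{r-j}$ for $j\geq1$ and $n_0\geq3$, so the sum is less than $\frac12+\frac13$. If $p=2$ and $r\geq4$, then $n_j=2^{r-j}$ for $j\geq2$ and $n_0=n_1\geq4$, so the sum is less than $1+\frac12$. This proves (b).

In (c) we have $r\leq3$ by (b). If $n_0>2$, then $r=3$ and $(n_0,n_1,n_2)=(4,4,2)$, which gives $v(\mathfrak{d}_\LL)=2$.
\end{proof}

\begin{lem}\label{different}
Let $\lambda$ be a ring homomorphism from the Grothendieck ring of a fusion category $\C$ to $\mathbb{C}$, and let $\LL$ be the field generated by its values. Then $\mathfrak{d}_\LL$ divides $f_\lambda:=\sum_{X\in\Irr(\C)}\lambda(X)\lambda(X^*)$.
\end{lem}

\begin{proof}
For any such homomorphism $\mu$, the element $z_\mu:=\sum_X\mu(X^*)X$ satisfies $Vz_\mu=\mu(V)z_\mu$ for all $V$. So $\lambda(z_\mu)=0$ if $\mu\neq\lambda$.

Let $y\in\mathfrak{d}_\LL^{-1}$. Summing over the embeddings $\sigma$ of $\LL$, the element
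\[
z:=\sum_\sigma\sigma(y)z_{\sigma\lambda}=\sum_X\mathrm{Tr}_{\LL/\Q}\big(y\lambda(X^*)\big)X
\]
has integer coefficients. Therefore $\lambda(z)=yf_\lambda$ is an algebraic integer.
\end{proof}

\section{The main lemma and Kloosterman sums}

\subsection{The main lemma}

Let $q=p^a>1$. Given a primitive $q$th root of unity $\zeta$, a character $\chi$ of $(\Z/q\Z)^\times$, and a unit $s$ modulo $q$, define the Kloosterman sum
\[
\Kl_s:=\sum_{x\in(\Z/q\Z)^\times}\chi(x)\,\zeta^{x+s/x}.
\]
We also view $\chi$ as a character of $\Gamma_0$. It is classical that these sums are the Bessel functions of principal series representations of $SL_2$. Equation (\ref{bessel}) below is a form of that computation.

\begin{lem}\label{main}
Let $\C$ be a spherical fusion category, and let $q=p^a>1$ be the exact power of $p$ dividing $N$.
\begin{itemize}
\item[(a)] We have $v(D)\geq v(\mathfrak{d}_\K)$.
\item[(b)] There exist $\zeta$ and $\chi$ as above with $\chi$ trivial on $\Gamma_{r(\K)}$, and $Z\in\Irr(\ZC)$ whose twist has order divisible by $q$, such that
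\[
v(D)\geq v(D)-v(d_Z)\geq a-v(\Kl_s)\qquad\text{for all }s\in(\Z/q\Z)^\times.
\]
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is Lemma \ref{different} for the dimension character.

For (b), write $N=qN'$, so that $SL_2(\Z/N\Z)=SL_2(\Z/q\Z)\times SL_2(\Z/N'\Z)$. The matrices of $\ZC$ factor accordingly as $S=S_qS'$ and $T=T_qT'$. The matrix $T_q$ is diagonal, and its entries are the $p$-primary parts of the twists. Choose an entry $\zeta$ of order $q$. For $t\in\Z/q\Z$, the matrix
\[
P_t:=\frac1q\sum_{x\in\Z/q\Z}\zeta^{-tx}T_q^x
\]
is the coordinate projection onto the simple objects on which $T_q$ equals $\zeta^t$. For a unit $x$ modulo $q$, let $h(x)$ be the image under $\rho$ of $\mathrm{diag}(x,x^{-1})\in SL_2(\Z/q\Z)$.

Let $e$ be the basis vector of the unit object. The entries $d_Z/D$ of $Se$ lie in $\K$. So by (\ref{torus}), $h(x)e=e$ for all $x\in\Gamma_{r(\K)}$. These entries are also nonzero, so $P_1Se\neq0$. As $S'$ commutes with $P_1$, we get $P_1S_qe\neq0$.

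Decompose $e=\sum_\chi e_\chi$ with $h(x)e_\chi=\chi(x)e_\chi$, and fix $\chi$ with $P_1S_qe_\chi\neq0$. This $\chi$ is trivial on $\Gamma_{r(\K)}$. The vector $e_\chi$ is fixed by $T_q$, because $T_qe=e$ and each $h(x)$ normalizes the group generated by $T_q$. Put $w_t:=P_tS_qe_\chi$, so that $w_1\neq0$.

We claim that for all units $s,t$,
\begin{equation}\label{bessel}
P_sS_qw_t=\Big(\frac1q\sum_{x\in(\Z/q\Z)^\times}\chi(x)\zeta^{-tx-s/x}\Big)w_s.
\end{equation}
The left side is $q^{-1}\sum_{x\in\Z/q\Z}\zeta^{-tx}P_sS_qT_q^xS_qe_\chi$. There are two kinds of terms.

If $p\mid x$, then $\mathfrak{s}\mathfrak{t}^x\mathfrak{s}=\left(\begin{smallmatrix}-1&0\\x&-1\end{smallmatrix}\right)$ is scalar modulo $p$, so it commutes with $\mathfrak{t}^{q/p}$ modulo $q$. Hence $S_qT_q^xS_qe_\chi$ is fixed by $T_q^{q/p}$. Since $\zeta^{sq/p}\neq1$, this vector is killed by $P_s$.

If $x$ is a unit, then
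\[
\mathfrak{s}\mathfrak{t}^x\mathfrak{s}=\mathfrak{t}^{-1/x}\,\mathfrak{s}\,\mathrm{diag}(x,x^{-1})\,\mathfrak{t}^{-1/x},
\]
so $P_sS_qT_q^xS_qe_\chi=\chi(x)\zeta^{-s/x}w_s$. This proves (\ref{bessel}).

Apply (\ref{bessel}) twice, substituting $x\mapsto-x$ in the first sum and $x\mapsto-x/s$ in the second. We find that $w_1$ is an eigenvector of $P_1S_qP_sS_qP_1$ with eigenvalue $\chi(s)^{-1}\Kl_s^2/q^2$. The matrix $B:=P_1SP_sSP_1$ is the product of this operator and the involution $(S')^2$, which commutes with it. So $B$ has an eigenvalue $\pm\chi(s)^{-1}\Kl_s^2/q^2$.

Among the simple objects whose twists have order divisible by $q$, choose $Z$ with $v(d_Z)$ minimal. Each entry $S_{Y,X}$ is an algebraic integer times $d_X/D$. Hence every entry of $B$, and therefore every eigenvalue of $B$, has valuation at least $2(v(d_Z)-v(D))$. Thus $v(\Kl_s)-a\geq v(d_Z)-v(D)$. Finally $v(d_Z)\geq0$, since $d_Z$ is an algebraic integer.
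\end{proof}

\begin{note}
Suppose $\C$ is pseudounitary with its canonical spherical structure. By \cite[Section 2]{GS}, $\K$ is then an elementary abelian $2$-extension of $\Q(D)$. So for odd $p$ and $j\geq1$, the pro-$p$ group $\Gamma_j$ fixes $\K$ if and only if it fixes $D$. In this case the single number $D$ detects the wild ramification of $\K$ at $p$.
\end{note}

\subsection{Valuations of Kloosterman sums}

When $\chi$ has small conductor, $\Kl_s$ can be evaluated by the stationary phase method of Sali\'e \cite{Sa}.

\begin{lem}\label{kl}
Let $q=p^a$, $\zeta$ and $\chi$ be as above, and put $b:=\lceil a/2\rceil$.
\begin{itemize}
\item[(a)] If $q=p$ or $q=4$, and $\chi$ is trivial, then $v(\Kl_1)=a-1$.
\item[(b)] If $p$ is odd, $a\geq2$, and $\chi$ is trivial on $\Gamma_b$, then $v(\Kl_1)\leq a/2+1/\varphi(q)$.
\item[(c)] If $p=2$, $a\geq3$, and $\chi$ is trivial on $\Gamma_b$, then $v(\Kl_s)\leq(a+1)/2+\epsilon_a$ for some $s$. Here $\epsilon_3=\epsilon_4=0$ and $\epsilon_a=2^{3-a}$ for $a\geq5$.
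\item[(d)] If $q=16$ and $\chi$ is trivial on $\Gamma_3$, then $v(\Kl_s)\leq3$ for some $s$.
\end{itemize}
\end{lem}

\begin{proof}
We repeatedly use the following fact: if the $p$-primary part of a root of unity $\eta$ has order $p^k>1$, then $v(1-\eta)\leq1/\varphi(p^k)$.

(a) For $q=p$ we have $\Kl_1\equiv p-1$ modulo $1-\zeta$. For $q=4$ we have $\Kl_1=-2$.

For (b) and (c), put $k:=a-b=\lfloor a/2\rfloor$ and $\phi(x):=\chi(x)\zeta^{x+s/x}$. Since $2b\geq a$,
\[
\phi(x(1+p^bz))=\phi(x)\,\zeta^{p^bz(x-s/x)}.
\]
Summing over $z$ modulo $p^k$ gives
\begin{equation}\label{stationary}
\Kl_s=p^k\sum\phi(x),\qquad\text{over units $x$ modulo $p^b$ with }x^2\equiv s\pmod{p^k}.
\end{equation}

(b) Take $s=1$. Then $x=\pm(1+p^kz)$ with $z$ modulo $p^{b-k}$, and $x+1/x\equiv\pm(2+p^{2k}z^2)$ modulo $q$. If $a$ is even, there is one term for each sign. If $a$ is odd, then $z\mapsto\chi(1+p^kz)$ is an additive character modulo $p$, so each sign contributes a quadratic Gauss sum modulo $p$. In both cases
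\[
\Kl_1=p^{a/2}(\eta\zeta^2+\eta'\zeta^{-2})
\]
with $\eta,\eta'$ of order dividing $4p$. The $p$-primary part of $-\eta\zeta^4/\eta'$ has order $q$, and (b) follows.

(c) If $a=3$, then (\ref{stationary}) gives $\Kl_s=2(\zeta^{1+s}+\chi(-1)\zeta^{-1-s})$. This has valuation $2$ for $s=-\chi(-1)$.

If $a=4$, then $\Kl_1=4(\zeta^2+\chi(-1)\zeta^{-2})$ has valuation $5/2$.

If $a=5$, take $s\in\{1,5\}$, so that $x=\pm1,\pm5$. Using $5^{-1}\equiv13\pmod{32}$, we get
\[
\Kl_s=4\big(\zeta^{1+s}+\chi(-1)\zeta^{-1-s}\big)\big(1+\chi(5)\zeta^{4+12s}\big).
\]
The last factor equals $2$ for one of the two values of $s$. Since $\zeta^{2+2s}$ has order $8$, that value gives $v(\Kl_s)=3+\frac14$.

Let $a\geq6$ and $s=1$. Then $k\geq3$ and $x=\pm y$, where $y=1+2^{k-1}z$ and $z$ runs modulo $2^{b-k+1}$. We have $y+1/y=2+2^{2k-2}z^2/y$, so
\[
\Kl_1=2^k\big(\zeta^2G_++\chi(-1)\zeta^{-2}G_-\big),\qquad G_\pm:=\sum_z\chi(y)\zeta^{\pm2^{2k-2}z^2/y}.
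\]
If $a$ is even, then $z=0,1$, and each $G_\pm$ is $1+i$ or $1-i$. If $a$ is odd, then $z=0,2,1,-1$ and $\chi(y)=\iota^z$ with $\iota^4=1$. The values of $y$ for $z=\pm1$ agree modulo $8$. So for some primitive eighth root of unity $\varepsilon$,
\[
G_\pm=1-\iota^2+\varepsilon^{\pm1}(\iota+\iota^{-1}),
\]
which is twice an eighth root of unity. In both cases $\Kl_1=2^{(a+1)/2}(\eta\zeta^2+\eta'\zeta^{-2})$ with $\eta^8=(\eta')^8=1$. As $-\eta\zeta^4/\eta'$ has order $2^{a-2}$, (c) follows.

(d) By (c) we may assume $\chi(1+4z)=(-1)^z$. For $s\equiv3\pmod4$ we have $x-s/x\equiv2\pmod 4$, so $\phi(x(1+4z))=\phi(x)$. Thus $\Kl_s=4(\zeta^{1+s}+\chi(-1)\zeta^{-1-s})$. This has valuation $3$ for $s=-1$ if $\chi(-1)=1$, and for $s=3$ otherwise.
\end{proof}

\section{A bound for spherical fusion categories}

\begin{theo}\label{spherical}
If $\C$ is a spherical fusion category, then $\FS(\C)$ divides $2\dim(\C)^2$. If $8\nmid\FS(\C)$, then $\FS(\C)$ divides $\dim(\C)^2$.
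\end{theo}

\begin{proof}
Let $q=p^a>1$ exactly divide $N$, and put $r:=r(\K)$ and $b:=\lceil a/2\rceil$. We must show that $v(D)\geq a/2$, except when $p=2$ and $a\geq3$, where we must show that $v(D)\geq(a-1)/2$. By Lemma \ref{main}(a), each lower bound in Lemma \ref{ram}(b) is a lower bound for $v(D)$.

Suppose first that $q=p$ or $q=4$. If $r=0$, then Lemmas \ref{main}(b) and \ref{kl}(a) give $v(D)\geq1$. If $r>0$, then $r\geq a$, and so $v(D)\geq r/2\geq a/2$.

Suppose next that $p$ is odd and $a\geq2$. If $r>b$, then $v(D)\geq r-1\geq a/2$. If $r\leq b$, then Lemmas \ref{main}(b) and \ref{kl}(b) give
\[
v(D)\geq\frac a2-\frac1{\varphi(p^a)}.
\]
Both $v(D)$ and $a/2$ lie in $\varphi(p^b)^{-1}\Z$, by Lemma \ref{ram}(a) and because $\varphi(p^b)$ is even. Since $b<a$, it follows that $v(D)\geq a/2$.

Suppose finally that $p=2$ and $a\geq3$. If $r>b$, then $v(D)\geq r-3/2\geq(a-1)/2$. If $r\leq b$, then Lemmas \ref{main}(b) and \ref{kl}(c) give
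\[
v(D)\geq\frac{a-1}2-\epsilon_a.
\]
This settles $a=3,4$. For $a=5$ it gives $v(D)\geq7/4$, and Lemma \ref{ram}(c) then forces $v(D)\geq2$. For $a\geq6$, both $v(D)$ and $(a-1)/2$ lie in $2^{1-b}\Z$, and $\epsilon_a=2^{3-a}<2^{1-b}$. So again $v(D)\geq(a-1)/2$.
\end{proof}

\begin{example}\label{sharp}
If $\omega$ generates $H^3(\Z/n\Z,\mathbb{C}^\times)$, then $\mathrm{Vec}_{\Z/n\Z}^\omega$ has $D=n$ and $N=n^2$ \cite{NS07}. So the power $2$ is optimal, even among integral categories.

Now let $\C$ be a Tambara-Yamagami category on $\Z/3\Z$, so that $D=6$. Consider a simple central object lying over the noninvertible simple object. The square of its twist is $\pm1/\sqrt3$ times a quadratic Gauss sum on $\Z/3\Z$ \cite[Section 4]{GNN}, hence is $\pm i$ times a cube root of unity. Thus $8\mid N$, while $8\nmid D^2=36$. So the factor $2$ cannot be omitted.
\end{example}

\section{Modular tensor categories}

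If $\C$ is modular, then $\ZC\simeq\C\boxtimes\C^{\mathrm{rev}}$. The object $X\boxtimes Y$ has dimension $d_Xd_Y$ and twist $\theta_X/\theta_Y$, so $N$ is the order of the twist of $\C$ itself. We need one intermediate result from the proof of \cite[Theorem 5.1]{Et}:
\begin{equation}\label{etingof}
\text{for every }X\in\Irr(\C),\text{ the order of }\theta_X\text{ divides }d_XD^2.
\end{equation}

\begin{theo}\label{modular}
If $\C$ is a modular tensor category, then the order of its twist divides $\dim(\C)^2$.
\end{theo}

\begin{proof}
By Proposition \ref{spherical} we may take $p=2$ and $a:=v(N)\geq3$. We must show that $v(D)\geq a/2$.

Suppose $a\geq5$. Since $\theta_X=t_X/t_\one$, some $t_X$ has order divisible by $2^a$. Put $j:=\max(r(\LL_X),2)$. The squares in $\Gamma_j$ form $\Gamma_{j+1}$, so (\ref{GS}) shows that $\Gamma_{j+1}$ fixes $t_X$. Hence $j+1\geq a$, and so $r(\LL_X)\geq a-1$. The character $\lambda(Y)=S_{Y,X}/S_{\one,X}$ has $f_\lambda=D/d_X^2$. Lemmas \ref{different} and \ref{ram}(b) now give
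\[
v(D)\geq v(D/d_X^2)\geq a-\frac52\geq\frac a2.
\]

Suppose $a\in\{3,4\}$ and, for a contradiction, that $v(D)<a/2$. Lemmas \ref{main}(a) and \ref{ram}(c) give $v(D)\leq(a-1)/2$. Lemma \ref{ram}(b) then gives $r(\K)\leq a-1$. Apply Lemma \ref{main}(b), together with Lemma \ref{kl}(c) if $a=3$ and Lemma \ref{kl}(d) if $a=4$. We obtain $Z=X\boxtimes Y$ whose twist has order divisible by $2^a$, with $v(d_Z)\leq v(D)-1$. One of $\theta_X,\theta_Y$, say $\theta_X$, has order divisible by $2^a$, and $v(d_X)\leq v(d_Z)$. By (\ref{etingof}),
\[
a\leq v(d_X)+2v(D)\leq3v(D)-1\leq\frac{3a-5}2.
\]
This forces $a\geq5$, a contradiction.
\end{proof}

The bound is attained by $\C(\mathfrak{sl}_2,1)$, where $D=2$ and $N=4$. It is also attained by the Fibonacci category, where $N=5$ and $D^2$ is $5$ times a unit.

\begin{cor}
If a modular tensor category $\C$ has central charge $c$, then $c\dim(\C)^2/2$ is an algebraic integer.
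\end{cor}

\begin{proof}
By (\ref{indicator}), $d_X=\nu_N(X)\in\Q(\xi_N)$. So the root of unity
\[
\exp(2\pi ic/4)=\sum_Xd_X^2\theta_X\Big/\sum_Xd_X^2\theta_X^{-1}
\]
lies in $\Q(\xi_N)$, and its order divides $2N$. Hence $cN/2\in\Z$, and Proposition \ref{modular} applies.
\end{proof}

The corresponding result in \cite[Section 5]{Et} has $|\Irr(\C)|\dim(\C)^{5/2}$ in place of $\dim(\C)^2$.

\section{Integral fusion categories}

In this section $\C$ is integral with its canonical spherical structure, so all dimensions of simple objects are positive integers. For $Y\in\ZC$, define the determinant of the twist by
\[
\Theta(Y):=\prod_{Z\in\Irr(\ZC)}\theta_Z^{[Y:Z]d_Z}.
\]
We remove the factor $2$ using two facts about $\Theta$. The use of determinants goes back to \cite{Vafa,EG,Et}. The first lemma adapts the argument of \cite{EG} for Hopf algebras to the presence of an associator.

\subsection{Determinants of twists}

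\begin{lem}\label{det}
For every $Z\in\ZC$ we have $\Theta(Z)^{D^2}=\Theta(IF(Z))^{3D}$.
\end{lem}

\begin{proof}
In this proof we write $\mathbb{C}^\times$ additively and take $\C$ to be strict. We suppress $F$ and the tensor product sign for objects. Sums over $X$ run over $\Irr(\C)$. Put
\[
R:=\bigoplus_Xd_XX,\qquad A:=\bigoplus_XXX^*.
\]
Then $VR\cong RV\cong d_VR$ and $d_R=d_A=D$.

\emph{The associator.} Since $\C$ is semisimple and integral, there is a linear functor $\Phi:\C\to\mathrm{Vec}$ with $\dim\Phi(V)=d_V$, together with natural isomorphisms $J_{U,V}:\Phi(U)\otimes\Phi(V)\to\Phi(UV)$. Through $J$, each bracketing of a word $V_1\cdots V_n$ identifies $\Phi(V_1\cdots V_n)$ with $\bigotimes_i\Phi(V_i)$. Tensor products of the same vector spaces in different orders will be identified by the usual permutation of factors.

Let $\alpha(U,V,W)$ be the determinant of the change from the bracketing $(UV)W$ to $U(VW)$. It is additive in each variable. Comparing the five bracketings of four objects gives
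\begin{equation}\label{pent}
\alpha(UV,W,Y)+\alpha(U,V,WY)=d_Y\alpha(U,V,W)+\alpha(U,VW,Y)+d_U\alpha(V,W,Y).
\end{equation}
Put $m(U,V):=\alpha(U,R,V)$. Taking $W=R$, and then $V=R$, in (\ref{pent}) gives
\begin{align*}
m(UV,Y)&=d_Vm(U,Y)+d_Um(V,Y),\\
m(U,WY)&=d_Ym(U,W)+d_Wm(U,Y).
\end{align*}
In particular,
\begin{equation}\label{der}
m(\one,V)=0,\qquad m(A,V)=2m(R,V),\qquad m(V,A)=2m(V,R).
\end{equation}

\emph{Half-braidings.} For $Z\in\ZC$ and $V\in\C$, the half-braiding $ZV\to VZ$ induces an automorphism of $\Phi(Z)\otimes\Phi(V)$. Its determinant $\beta_Z(V)$ is additive in $V$. The hexagon axiom gives
\[
\beta_Z(VW)=d_W\beta_Z(V)+d_V\beta_Z(W)-\alpha(Z,V,W)+\alpha(V,Z,W)-\alpha(V,W,Z).
\]
With $W=R$ this becomes
\begin{equation}\label{hex}
D\beta_Z(V)=\alpha(Z,V,R)-\alpha(V,Z,R)+m(V,Z).
\end{equation}
For $Z,Y\in\ZC$, the balancing axiom gives
\begin{equation}\label{bal}
\Theta(ZY)=d_Y\Theta(Z)+d_Z\Theta(Y)+\beta_Z(Y)+\beta_Y(Z).
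\end{equation}

\emph{Induced objects.} The underlying object of $I(W)$ is $\bigoplus_XXWX^*$. The components $XWX^*V\to VX'WX'^*$ of its half-braiding have the form $\sum_if_i\otimes\mathrm{id}_W\otimes g_i$, where $f_i:X\to VX'$ and $g_i:X^*V\to X'^*$ do not depend on $W$ \cite[Section 2]{KB}. We compute its determinant along the chain of bracketings
\begin{align*}
(X(WX^*))V&\to X((WX^*)V)\to X(W(X^*V))\\
&\to(VX')(WX'^*)\to V(X'(WX'^*)),
\end{align*}
summed over $X$ and $X'$. By naturality of $J$, the third arrow is $\mathrm{id}_{\Phi(W)}$ tensored with an automorphism of $\Phi(V)\otimes\bigoplus_X\Phi(X)\otimes\Phi(X^*)$ that is independent of $W$. Call the determinant of that automorphism $\kappa(V)$. Then
\begin{equation}\label{ind}
\beta_{I(W)}(V)=d_W\kappa(V)+m(W,V)+\sum_X\big(\alpha(X,WX^*,V)+\alpha(V,X,WX^*)\big).
\end{equation}

We next find $D\kappa(V)$. Equation (\ref{pent}) with $Y=R$ gives
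\begin{align*}
D\sum_X\alpha(X,X^*,V)&=\alpha(A,V,R)-\alpha(R,V,R)+\sum_X\big(d_V\alpha(X,X^*,R)-\alpha(X,X^*V,R)\big),\\
D\sum_X\alpha(V,X,X^*)&=m(V,R)-\alpha(V,A,R)+\sum_X\big(\alpha(VX,X^*,R)-d_V\alpha(X,X^*,R)\big).
\end{align*}
When these are added, the two sums on the right cancel, since $[VX:X']=[X'^*V:X^*]$. On the other hand, (\ref{hex}) and (\ref{der}) give
\[
D\beta_{I(\one)}(V)=\alpha(A,V,R)-\alpha(V,A,R)+2m(V,R).
\]
So (\ref{ind}) with $W=\one$ yields $D\kappa(V)=m(V,R)+\alpha(R,V,R)$. Then (\ref{ind}) with $W=R$ yields
\begin{equation}\label{reg}
\beta_{I(R)}(V)=D\kappa(V)+2m(R,V)+m(V,R)=2m(V,R)+2m(R,V)+\alpha(R,V,R).
\end{equation}

\emph{Conclusion.} Put $n:=m(Z,R)+m(R,Z)$. First take $Y=I(R)$ in (\ref{bal}). Here $ZY\cong d_ZY$, and the underlying object of $Y$ is $DR$. By (\ref{hex}) and (\ref{reg}),
\[
D^2\Theta(Z)=-D\beta_Z(R)-\beta_{I(R)}(Z)=-\big(n-\alpha(R,Z,R)\big)-\big(2n+\alpha(R,Z,R)\big)=-3n.
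\]

Now take $Y=I(\one)$, so that $ZY\cong IF(Z)$. Equation (\ref{indicator}) with $V=\one$ and $j=1$ is a case of equality in the triangle inequality. Hence the twist of $I(\one)$ is trivial, and $\Theta(Y)=0$. Multiplying (\ref{bal}) by $D$ and using (\ref{hex}) and (\ref{der}), we get
\[
D\,\Theta(IF(Z))=D^2\Theta(Z)+m(A,Z)+m(Z,A)=-3n+2n=-n.
\]
The last two displays prove the lemma.
\end{proof}

\begin{lem}\label{period}
Suppose $2^a$ exactly divides $N$, with $a\geq2$. For every $V\in\C$, the $2$-primary part of $\Theta(I(V))$ has order dividing $2^{\lfloor a/2\rfloor}$.
\end{lem}

\begin{proof}
For a $2^a$th root of unity $\eta$, let $n(\eta)\in\Z$ be the sum of $[I(V):Z]d_Z$ over the simple $Z$ whose twist has $2$-primary part $\eta$. The $2$-primary part of $\Theta(I(V))$ is $\prod_\eta\eta^{n(\eta)}$.

Choose a positive integer $u$ with $u\equiv1\pmod{2^a}$ and $u\equiv0\pmod{N/2^a}$. Equation (\ref{indicator}) with $j=2^iu$ shows that, for all $i\geq0$,
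\begin{equation}\label{field}
\sum_\eta n(\eta)\eta^{2^i}\in\Q(\xi_{2^iu})\cap\Q(\xi_{2^a})\subset\Q(\xi_{2^i}).
\end{equation}
Let $E_l$ be the $\Q$-span of the primitive $2^l$th roots of unity. Then $\Q(\xi_{2^i})=\Q\oplus\bigoplus_{2\leq l\leq i}E_l$.

Fix $k$ with $2\leq k\leq a$, and put $\psi(y):=\sum n(\eta)\eta^y$, summed over the $\eta$ of exact order $2^k$. If $i<k/2$, then $k-i>i$ and $k-i\geq2$. In that case $\psi(2^i)$ is the $E_{k-i}$-component of the sum in (\ref{field}), so it vanishes. By Galois conjugation, $\psi(y)=0$ whenever $y$ is not divisible by $g:=2^{\lceil k/2\rceil}$.

By Fourier inversion, the restriction of $n$ to the roots of exact order $2^k$ is constant on cosets of the group of $g$th roots of unity. The product of the elements of the coset of $\eta$ is $-\eta^g$, whose order divides $2^{\lfloor k/2\rfloor}$. The remaining roots $\eta=\pm1$ contribute only a sign.
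\end{proof}

\subsection{Quasi-Hopf and Hopf algebras}

\begin{theo}\label{integral}
If $\C$ is an integral fusion category with its canonical spherical structure, then $\FS(\C)$ divides $\dim(\C)^2$.
\end{theo}

\begin{proof}
Suppose not, and take $p=2$. By Proposition \ref{spherical}, $a:=v(N)=2v(D)+1$ and $a\geq3$. Since $\K=\Q$, Lemmas \ref{main}(b) and \ref{kl}(c) provide $Z\in\Irr(\ZC)$ whose twist has order divisible by $2^a$, with
\[
v(d_Z)\leq v(D)-\frac{a-1}2+\epsilon_a=\epsilon_a<1.
\]
So $d_Z$ is odd, and $\Theta(Z)^{D^2}=\theta_Z^{d_ZD^2}$ has even order.

However, $\lfloor a/2\rfloor=v(D)$, so $\Theta(IF(Z))^{3D}$ has odd order by Lemma \ref{period}. This contradicts Lemma \ref{det}.
\end{proof}

\begin{cor}\label{hopf}
The Frobenius-Schur exponent of a semisimple complex quasi-Hopf algebra $H$ divides $\dim(H)^2$. If $H$ is a Hopf algebra, then $\exp(H)$ divides $\dim(H)^2$.
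\end{cor}

\begin{proof}
The category $\mathrm{Rep}(H)$ is integral of dimension $\dim(H)$. If $H$ is a Hopf algebra, then $\exp(H)$ is the order of the Drinfeld element of its double \cite{EG}, which equals $\FS(\mathrm{Rep}(H))$ \cite{NS07}.
\end{proof}

\section{Discussion}

\paragraph{Hopf algebras.} The proof of Corollary \ref{hopf} never uses a fiber functor. By Example \ref{sharp}, any further progress on Kashina's conjecture has to use one. The following is a natural intermediate step.

\begin{question}
Let $H$ be a semisimple complex Hopf algebra and $Z$ a simple module over its double. Does the order of $\theta_Z$ divide $d_Z\dim(H)$?
\end{question}

Let $p^a>1$ exactly divide $\exp(H)$, with $p$ odd. Lemmas \ref{main} and \ref{kl} produce $Z$ whose twist has order divisible by $p^a$, with $a\leq2v(D)-2v(d_Z)$. A positive answer would add the inequality $a\leq v(D)+v(d_Z)$, and together these give $a\leq\frac43v(D)$.

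\paragraph{The double braiding.} Etingof \cite{Et} defines the exponent of a fusion category to be the order of the double braiding of its center. For a spherical category this is $\FS(\C)$ or $\FS(\C)/2$ \cite{NS07}. So it divides $2\dim(\C)^2$ in general, and $\dim(\C)^2$ in the modular and integral cases.

\begin{question}
Does the exponent of every fusion category $\C$ divide $\dim(\C)^2$?
\end{question}

\end{document}
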